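\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Pyr}{\operatorname{Pyr}}
\newcommand{\hpsi}{\widehat{\psi}}

\begin{document}
\title{An upper bound for the complete cd-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the upper bound conjecture of Billera and Brenti: in any
Coxeter group, the coefficients of the complete $cd$-index of a lower
Bruhat interval of length $n$ add up to at most the $n$-th Euler number.

The bound comes from a coefficientwise inequality. If the complete
$cd$-index is made homogeneous by multiplying its monomials on the left
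by powers of $d$, then it is dominated by the $cd$-index of the Boolean
lattice. We determine the cases of equality and extend the inequality to
arbitrary Bruhat intervals.
\end{abstract}

\maketitle

\section{Introduction}

Let $(W,S)$ be a Coxeter system with identity $e$, length function $l$
and set of reflections $T$. The Bruhat graph has an edge $x\to tx$ with
label $t\in T$ whenever $l(tx)>l(x)$, and $u<v$ in the Bruhat order if
there is a path from $u$ to $v$. Fix a reflection ordering, that is, a
total order on $T$ in which $t$ lies between $t'$ and $t''$ whenever its
root is a positive combination of their roots. A path with labels
$t_1,\ldots,t_k$ then determines a word of length $k-1$ in non-commuting
variables $a$ and $b$. Its $i$-th letter is $a$ if $t_i<t_{i+1}$ and $b$
otherwise.

Let $\psi_{u,v}$ be the sum of the words of all paths from $u$ to $v$.
Billera and Brenti \cite{BB} showed that $\psi_{u,v}$ does not depend on
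the reflection ordering, that it is a polynomial in
\[ c=a+b, \qquad d=ab+ba, \]
and that it determines the Kazhdan--Lusztig polynomial of $[u,v]$. It is
called the complete $cd$-index. If $n=l(v)-l(u)$, then its monomials have
degrees $n-1,n-3,\ldots$, and the part of degree $n-1$ is the ordinary
$cd$-index of the Eulerian poset $[u,v]$.

When $v$ is a product of $n$ distinct generators, $[e,v]$ is a Boolean
lattice and $\psi_{e,v}$ is its $cd$-index $\Phi_n$. This polynomial can
be computed as follows \cite{ER}. Let $G$ be the derivation of
$\ZZ\langle c,d\rangle$ with $G(c)=d$ and $G(d)=cd$, and set
\[ \Pyr(\phi)=\phi c+G(\phi). \]
Then $\Phi_1=1$ and $\Phi_{n+1}=\Pyr(\Phi_n)$. For example,
\begin{align*}
\Phi_3&=c^2+d,\\
\Phi_4&=c^3+2dc+2cd,\\
\Phi_5&=c^4+3dc^2+5cdc+3c^2d+4d^2.
\end{align*}
The sum $\Phi_n(1,1)$ of the coefficients is the Euler number, which
counts alternating permutations of $n$ letters. The following was
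proposed in \cite[Section 6]{BB}.

\begin{conjecture}[Billera--Brenti]\label{conj-BB}
For every Coxeter system and every $v\neq e$,
\[ \psi_{e,v}(1,1)\leq \Phi_{l(v)}(1,1). \]
\end{conjecture}

The two polynomials cannot be compared term by term, because $\Phi_n$ is
homogeneous and $\psi_{e,v}$ in general is not. Already for $v=sts$ of
length $3$ we have $\psi_{e,v}=c^2+1$. Thus the conjecture says that the
terms of lower degree are paid for by terms that are missing in the top
degree. We will show which missing terms do this.

\subsection{The Homogenization}

Suppose that the monomials of a $cd$-polynomial $\phi$ have degrees in
$\{m,m-2,m-4,\ldots\}$. Write $\phi=\sum_j\phi_j$ with $\phi_j$
homogeneous of degree $m-2j$, and put
\[ h_m(\phi)=\sum_{j\geq 0} d^{\,j}\phi_j. \]

\begin{definition}
For $u<v$ and $n=l(v)-l(u)$, the {\em homogenized complete $cd$-index} is
$\hpsi_{u,v}=h_{n-1}(\psi_{u,v})$.
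\end{definition}

Clearly $\hpsi_{u,v}(1,1)=\psi_{u,v}(1,1)$. All inequalities between
$cd$-polynomials below are coefficientwise.

\begin{theorem}\label{thm-main}
Let $u<v$ in a Coxeter group. Fix a reduced word for $v$, and let $N$ be
the number of ways to obtain a reduced word for $u$ from it by deleting
letters. Then
\[ \hpsi_{u,v}\leq N\,\Phi_{l(v)-l(u)}. \]
In particular, $\hpsi_{e,v}\leq\Phi_{l(v)}$, and
Conjecture~\ref{conj-BB} is true.
\end{theorem}

\begin{theorem}\label{thm-eq}
Equality holds in Conjecture~\ref{conj-BB} if and only if $v$ is a product
of distinct generators, or $v=st_1\cdots t_ks$, where $k\geq1$, the
generators $s,t_1,\ldots,t_k$ are distinct, and no $t_i$ commutes with $s$.
\end{theorem}

\begin{example}
In the symmetric group on four letters,
\begin{align*}
\psi_{e,4231}&=c^4+dc^2+2cdc+2c^2d+2d^2+2c^2+1,\\
\hpsi_{e,4231}&=c^4+3dc^2+2cdc+2c^2d+3d^2\leq\Phi_5.
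\end{align*}
For $3412=s_2s_1s_3s_2$ we have $\psi_{e,3412}=c^3+dc+2cd+c$ and
$\hpsi_{e,3412}=\Phi_4$. This example also shows that the theorem fails if
the powers of $d$ are put on the right.
\end{example}

The proof rests on a recursion for the complete $cd$-index
(Theorem~\ref{thm-rec}). In the top degree this recursion is due to
Reading \cite{R}, who obtained it by zipping posets and who raised the
question of upper bounds. Combined with Karu's theorem on Gorenstein*
posets \cite{K1}, it bounds the ordinary $cd$-index of $[e,v]$ by
$\Phi_{l(v)}$. Zipping does not see the shorter paths, so we derive the
recursion from a commutation relation for $R$-polynomials instead. One new
term of lower degree appears, and after homogenization it cancels against
one of the terms that Reading subtracts.

We also need the non-negativity of the complete $cd$-index, which was a
separate conjecture in \cite{BB}. Karu \cite{K2} reduced it to a condition
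on flips of paths, and the recent preprint \cite{P} gives a proof based on
his decomposition. So that our argument depends only on published work, we
include a proof in Section~\ref{sec-nonneg}. It also uses Karu's
decomposition, and we claim no novelty for that result.

\section{Matrices of Bruhat Paths}

We refer to \cite{BjB} for Coxeter groups. Our matrices have rows and
columns indexed by $W$, entries in $\ZZ\langle a,b\rangle$, and finitely
many nonzero entries in each column. An element of $\ZZ\langle a,b\rangle$
is identified with a scalar matrix; it commutes with integer matrices.
Throughout,
\[ q=a-b. \]
We set $\psi_{u,v}=0$ unless $u<v$, and write $\Psi$ for the matrix
$(\psi_{u,v})$.

\subsection{Increasing Paths}

Let $R$ be the matrix of the polynomials $\widetilde{R}_{u,v}(q)$. It has
ones on the diagonal, $R_{u,v}=0$ unless $u\leq v$, and for $s\in S$ with
$ws>w$,
\begin{equation}\label{eq-R}
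R_{u,ws}=\begin{cases} R_{us,w} & \text{if $us<u$,}\\
R_{us,w}+qR_{u,w} & \text{if $us>u$.}\end{cases}
\end{equation}
By a theorem of Dyer (\cite{D2}, see also \cite[Section 5.3]{BjB}), for
every reflection ordering the coefficient of $q^k$ in $R_{u,v}$ is the
number of paths from $u$ to $v$ with $k$ edges and increasing labels.
(Left and right labels give the same count, since
$R_{u,v}=R_{u^{-1},v^{-1}}$.) Write $R=1+q\rho$. The next lemma is a matrix
form of the chain formula in \cite{BB}.

\begin{lemma}\label{lem-chain}
We have $\Psi=\rho+\rho b\rho+\rho b\rho b\rho+\cdots$. Hence
\[ \Psi=\rho(1+b\Psi)=(1+\Psi b)\rho. \]
\end{lemma}

{\bf Proof.} In the word of a path replace each $a$ by $q+b$ and expand.
A term of the expansion breaks the path at the letters $b$. The set of
break points is an arbitrary set containing the descents, so the terms
correspond to the ways of cutting the path into increasing pieces. A piece
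with $k$ edges contributes $q^{k-1}$. \qed

\subsection{Cuts}\label{sec-cuts}

In this subsection and the next we fix $v$ and restrict all matrices to
$[e,v]$. We may assume that $S$ is finite. Let $\Lambda\subset T$ be the
finite set of labels of edges in $[e,v]$. For $t\in\Lambda$ let $E_t$ be
the adjacency matrix of the directed edges with label $t$. Dyer's theorem
says that
\begin{equation}\label{eq-prod}
R=\prod_{t\in\Lambda}(1+qE_t),
\end{equation}
with the factors taken in any reflection ordering.

Choose linear functions $\xi,\eta,\zeta$ on the span of the roots, with
$\zeta$ positive on the positive roots. Identify a reflection having
positive root $\alpha$ with the point
\[ (\xi(\alpha)/\zeta(\alpha),\,\eta(\alpha)/\zeta(\alpha))\in\RR^2. \]
For a general choice the points of $\Lambda$ are distinct, three of them
are collinear only if their roots are linearly dependent, and no two of
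the lines they span are parallel. From now on a {\em line} is one spanned
by points of $\Lambda$, and we use the same letter for a line and for the
set of points of $\Lambda$ on it.

Let $f$ be an affine function on $\RR^2$ that is injective and nowhere
zero on $\Lambda$. The order that $f$ defines on $\Lambda$ extends to a
reflection ordering. Indeed, $f$ corresponds to a ratio $\lambda/\zeta$ of
linear functions, and after a small change of $\lambda$ this ratio
separates all the positive roots. We call $C=\{t\in\Lambda: f(t)>0\}$ a
{\em cut}, write $C'=\Lambda\setminus C$, and set
\[ R_C=\prod_{t\in C}(1+qE_t), \]
with the factors in increasing order of $f$. Thus $R_\Lambda=R$ and
$R_\emptyset=1$.

The first statement below is a Yang--Baxter equation of the kind studied
in \cite{BFP}.

\begin{lemma}\label{lem-YB}
The product $R_L$ of the matrices $1+qE_t$ along a line $L$ is the same in
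both directions. The matrix $R_C$ depends only on the cut $C$.
\end{lemma}

{\bf Proof.} Perturbing an equation of $L$ in two opposite ways gives two
orders on $\Lambda$ that differ only by reversing the block $L$. Apply
(\ref{eq-prod}) to both and cancel the other factors, which are invertible.

The affine functions that are positive on $C$ and negative on $C'$ form an
open convex set. Along a general path in this set the order changes by
reversing one line at a time, and that line is contained in $C$ or in
$C'$. \qed

\medskip

Fix a cut $C$ and affine coordinates $(x,y)$ with $x=f$. Then no line is
vertical. For a line $L$, let $B$ be the set of points of $\Lambda$
strictly above $L$, and let
\[ I=L\cap C,\qquad J=L\cap C'. \]
Let $R_I$ and $R_J$ be the products of the $1+qE_t$ over $I$ and over $J$,
both taken in the direction away from the $y$-axis.

\begin{lemma}\label{lem-plane}
With the sum running over all lines that meet both $C$ and $C'$,
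\[ R+1-R_C-R_{C'}=\sum_L\,(R_L+1-R_I-R_J)\,R_B. \]
\end{lemma}

{\bf Proof.} Suppose that $(0,z)$ lies on no line. For $t\in C$ let
$B_t(z)$ be the set of points of $\Lambda$ strictly above the straight line
through $(0,z)$ and $t$. Consider
\[ \sigma(z)=\sum_{t\in C}\big(R_{B_t(z)\cup\{t\}}-R_{B_t(z)}\big). \]
For $z\gg0$ the set $B_t(z)$ consists of the points to the right of $t$,
and the sum telescopes to $R_C-1$. For $z\ll0$ it consists of the points
to the left of $t$, and the sum is $R-R_{C'}$.

As $z$ decreases through the intercept of $L$, the terms with $t\in I$
change. Their sum is $R_{B\cup I}-R_B$ before the crossing and
$R_{B\cup L}-R_{B\cup J}$ after it. The jump is zero if $I$ or $J$ is empty.
Lines with a common intercept involve disjoint sets of terms, so their
jumps add. Finally, slightly tilting or lowering $L$ shows that
\[ R_{B\cup I}=R_IR_B,\qquad R_{B\cup J}=R_JR_B,\qquad R_{B\cup L}=R_LR_B. \]
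The sum of all the jumps is therefore the right hand side. \qed

\begin{lemma}\label{lem-local}
Row $u$ of $R_L+1-R_I-R_J$ is $q^2$ times a sum of rows of the matrices
$1$ and $R_L$, all indexed by elements greater than $u$.
\end{lemma}

{\bf Proof.} The reflections whose roots lie in the plane of $L$ are the
reflections of a dihedral group $W'$. Each coset $W'u$ spans a labelled
subgraph isomorphic to the Bruhat graph of $W'$ \cite{D1}. Let $W'$ have
order $2m$, where $m$ may be infinite. Number its elements by the integers
modulo $2m$ along the Cayley graph, with $0$ at the identity. The
reflections act by $t_i(k)=2i-1-k$. With a suitable direction of
numbering, from left to right they are
\[ t_1,\ldots,t_m \quad (m<\infty),\qquad
t_1,t_2,\ldots,t_{-1},t_0\quad (m=\infty). \]
Call an element $k$ {\em left} if $0<k\leq m$, and {\em right} if
$-m\leq k<0$; the longest element is both. The reflections that shorten a
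left element form an initial segment of the list, and those that shorten
a right element form a final segment.

As $t$ runs from left to right through the reflections that lengthen $u$,
the element $tu$ is first left and then right. By symmetry it suffices to
check this when $u$ has number $k$ with $0\leq k\leq m$. For finite $m$ the
successive values of $tu$ are $k+1,k+3,\ldots,2m-1-k$. For infinite $m$ the
positive values come before the negative ones.

For $t\in L$ let $R_{>t}$ and $R_{<t}$ be the products over the points of
$L$ to the right and to the left of $t$, both taken in the direction away
from $t$. Let $w$ be the end of an edge with label $t$. If $w$ is left,
then row $w$ of $E_r$ vanishes for $r=t$ and for all $r\in L$ to the left
of $t$. So in row $w$ we have $R_{>t}=R_L$ and $R_{<t}=1$. If $w$ is right,
then in row $w$ we have $R_{>t}=1$ and, by Lemma~\ref{lem-YB}, $R_{<t}=R_L$.

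Sorting the terms of each product by their first factor $E_t$, we get
\[ R_L+1-R_I-R_J=q\sum_{t\in J}E_t(R_{>t}-R_{<t})
=q\sum_{t\in I}E_t(R_{<t}-R_{>t}). \]
Either all edges from $u$ with label in $J$ end in left elements, or all
edges from $u$ with label in $I$ end in right elements. The corresponding
sum shows that row $u$ is $q$ times a sum of rows of $R_L-1$, indexed by
elements greater than $u$. Now apply the previous paragraph to
$R_L-1=q\sum_{t\in L}E_tR_{>t}$. \qed

\subsection{Non-negativity}\label{sec-nonneg}

Call an $ab$-polynomial {\em good} if it has the form
\[ k+aP+bQ+dU, \]
where $k\geq0$ is an integer and $P,Q,U$ are non-negative
$cd$-polynomials. Sums of good polynomials are good. Exchanging $a$ and $b$
fixes every $cd$-polynomial, so if $P$, $Q$ and $aP+bQ$ are all
$cd$-polynomials, then $P=Q$. Hence a good polynomial that is a
$cd$-polynomial equals $k+cP+dU$ and is non-negative.

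\begin{theorem}[see \cite{K2,P}]\label{thm-nonneg}
For all $u<v$ we have $\psi_{u,v}\geq0$.
\end{theorem}

{\bf Proof.} Let $C$ be a cut defined by $f$, and order the labels by $f$.
Let $\Psi_C$ be the part of $\Psi$ contributed by paths whose first label
is in $C$. An increasing path that starts in $C$ stays in $C$, so the proof
of Lemma~\ref{lem-chain} gives $q\Psi_C=(R_C-1)(1+b\Psi)$. Define
\begin{equation}\label{eq-theta}
\Theta_C=R_C(1+b\Psi)=1+b\Psi+q\Psi_C=1+a\Psi_C+b(\Psi-\Psi_C).
\end{equation}
The last expression shows that the paths with first label $t$ contribute
$E_t\Theta_{C(t)}$ to $\Psi$, where $C(t)$ is the cut of all labels greater
than $t$.

We prove by descending induction on $u$ that $(\Theta_C)_{u,v}$ is good for
every cut $C$. It then follows that $\psi_{u,v}$ is good, hence
non-negative. For $u=v$ the entry is $1$, so let $u<v$. By induction, the
$(u,v)$ entries of $\Psi_C$ and $\Psi-\Psi_C$ are good. Using
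\[ aP+bQ=cP+b(Q-P)=cQ+a(P-Q), \]
we can write
\[ (\Psi_C)_{u,v}=F+bV,\qquad (\Psi-\Psi_C)_{u,v}=F'+aV' \]
with $cd$-polynomials $F,F',V,V'$, where $F,F'\geq0$. The sum of these two
entries is a $cd$-polynomial, so $V=V'$. This is the decomposition of
\cite{K2}. It gives
\[ (\Theta_C)_{u,v}=aF+bF'+dV, \]
and we have to show that $V\geq0$.

The cut $C'$ is defined by $-f$. Reversing the order exchanges $a$ and $b$
in every word, so $(\Psi_{C'})_{u,v}=F'+bV$. By (\ref{eq-theta}),
\[ \big((R+1-R_C-R_{C'})(1+b\Psi)\big)_{u,v}
=q\,(\Psi-\Psi_C-\Psi_{C'})_{u,v}=q^2V. \]
Lemmas \ref{lem-plane} and \ref{lem-local} write the left hand side as
$q^2$ times a sum of entries $(\Theta_B)_{w,v}$ and $(\Theta_{B\cup L})_{w,v}$
with $w>u$. These are good by induction. So $V$ is a good $cd$-polynomial,
and $V\geq0$. \qed

\section{The Recursion and the Upper Bound}

We return to matrices indexed by all of $W$.

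\subsection{The Recursion}

Fix $s\in S$. Let $M$ be the permutation matrix of $x\mapsto xs$. Let $D$
be the diagonal matrix with $D_{x,x}=1$ if $xs<x$ and $D_{x,x}=0$
otherwise, and let $A=1-D$.

\begin{lemma}\label{lem-comm}
We have $(M+qA)R=R(M+qD)$.
\end{lemma}

{\bf Proof.} The $(u,w)$ entry of the equation reads
\[ R_{us,w}+qA_{u,u}R_{u,w}=R_{u,ws}+qR_{u,w}D_{w,w}. \]
For $ws>w$ this is (\ref{eq-R}). For $ws<w$ apply (\ref{eq-R}) with $ws$
in place of $w$. If $us>u$, it gives $R_{us,w}=R_{u,ws}$. If $us<u$, it gives
$R_{us,w}=R_{u,ws}+qR_{us,ws}=R_{u,ws}+qR_{u,w}$. These are the required
equations. \qed

\begin{theorem}\label{thm-rec}
Let $ws>w$ and $u\neq w$. Then
\[ \psi_{u,ws}=\Pyr(\psi_{u,w})+\psi_{us,w}-D_{u,u}\,c\,\psi_{u,w}
-\sum_{\substack{u<z<w\\ zs<z}}\psi_{u,z}\,d\,\psi_{z,w}. \]
\end{theorem}

{\bf Proof.} Substitute $R=1+q\rho$ in Lemma~\ref{lem-comm} and divide by
$q$:
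\[ \rho M-M\rho=A-D+qA\rho-\rho qD. \]
The map $X\mapsto XM-MX$ is a derivation that kills $b$. Applying it to the
series in Lemma~\ref{lem-chain}, we find
\begin{align*}
\Psi M-M\Psi&=(1+\Psi b)(\rho M-M\rho)(1+b\Psi)\\
&=(1+\Psi b)(A-D)(1+b\Psi)+(1+\Psi b)qA\Psi-\Psi qD(1+b\Psi)\\
&=A-D+(aA-bD)\Psi+\Psi(bA-aD)+\Psi(baA-abD)\Psi.
\end{align*}
Put $A=1-D$ in the last three terms. This gives
\begin{equation}\label{eq-master}
\Psi M-M\Psi=A-D+(a\Psi+\Psi b+\Psi\,ba\,\Psi)-cD\Psi-\Psi cD-\Psi dD\Psi.
\end{equation}

To identify the expression in parentheses we argue as in \cite{ER}. Let $H$
be the derivation of $\ZZ\langle a,b\rangle$ with $H(a)=H(b)=ba$, applied
to matrices entry by entry. It kills $q$, hence $\rho$, and
Lemma~\ref{lem-chain} gives $H(\Psi)=\Psi\,ba\,\Psi$. The derivation
$\phi\mapsto H(\phi)+a\phi-\phi a$ sends $a$ to $ba$ and $b$ to $ab$. So it
sends $c$ to $d$ and $d$ to $cd$, and agrees with $G$ on $cd$-polynomials.
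Therefore
\[ a\Psi+\Psi b+\Psi\,ba\,\Psi=\Psi c+G(\Psi)=\Pyr(\Psi). \]
Now take the $(u,w)$ entry of (\ref{eq-master}). The terms $A-D$ and
$\Psi cD$ do not contribute, since $u\neq w$ and $D_{w,w}=0$. \qed

\medskip

When $us>u$, the term $\psi_{us,w}$ does not reach the top degree. This is
the term that is absent from the recursion in \cite{R}.

\subsection{The Upper Bound}

The operators $h_m$, $G$ and $\Pyr$ are linear and preserve
non-negativity. They are related as follows.

\begin{lemma}\label{lem-hom}
Let $\phi=\sum_j\phi_j$, with $\phi_j$ homogeneous of degree $m-2j$. Then
\begin{enumerate}
\item $h_{m+2}(\phi)=h_{m+2}(d\phi)$;
\item $\Pyr(h_m(\phi))-h_{m+1}(\Pyr(\phi))=\sum_{j\geq1}G(d^{\,j})\,\phi_j$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Both sides of (1) equal $\sum_jd^{\,j+1}\phi_j$. For (2), use
$\Pyr(d^{\,j}\phi_j)=d^{\,j}\Pyr(\phi_j)+G(d^{\,j})\phi_j$. \qed

\medskip

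For $u<w$, write $\Delta_{u,w}$ for the right hand side of (2) when
$\phi=\psi_{u,w}$ and $m=l(w)-l(u)-1$. By Theorem~\ref{thm-nonneg} we have
$\Delta_{u,w}\geq0$, with equality exactly when $\psi_{u,w}$ has no terms
below the top degree.

\begin{lemma}\label{lem-step}
Let $u<w$, $us>u$ and $ws>w$, and put $n=l(ws)-l(u)$. Then
\[ \hpsi_{u,ws}=\Pyr(\hpsi_{u,w})-\Delta_{u,w}
-\sum_{\substack{u<z<w\\ zs<z,\ z\neq us}}
h_{n-1}(\psi_{u,z}\,d\,\psi_{z,w}). \]
In particular, $\hpsi_{u,ws}\leq\Pyr(\hpsi_{u,w})$.
\end{lemma}

{\bf Proof.} Apply $h_{n-1}$ to Theorem~\ref{thm-rec}. If $us<w$, then the
sum there contains the term with $z=us$. This term is $d\,\psi_{us,w}$,
because $\psi_{u,us}=1$. By Lemma~\ref{lem-hom}(1), its homogenization
cancels that of $\psi_{us,w}$. If $us\not<w$, then neither of the two terms
is present. The formula now follows from Lemma~\ref{lem-hom}(2), and the
inequality from Theorem~\ref{thm-nonneg}. \qed

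\medskip

{\bf Proof of Theorem~\ref{thm-main}.} We use induction on $l(v)$. Let
$n=l(v)-l(u)$, let $s$ be the last letter of the chosen word, and let
$w=vs$. For $x\in W$ let $N(x)$ be the number of ways to obtain a reduced
word for $x$ by deleting letters from the remaining word for $w$.

Suppose that $us>u$. No reduced word for $u$ ends in $s$, so $N=N(u)$ and
$u\leq w$. If $u=w$, then both sides of the inequality are $1$. If $u<w$,
then Lemma~\ref{lem-step} and induction give
\[ \hpsi_{u,v}\leq\Pyr(\hpsi_{u,w})\leq N\Pyr(\Phi_{n-1})=N\Phi_n. \]

Suppose that $us<u$. Then $N=N(us)+N(u)$, and we have $us<w$ and $u\neq w$.
Theorems \ref{thm-rec} and \ref{thm-nonneg} give
\[ \psi_{u,v}\leq\psi_{us,w}+\Pyr(\psi_{u,w}). \]
Apply $h_{n-1}$. By induction, the first term on the right becomes
$\hpsi_{us,w}\leq N(us)\Phi_n$. The second term is zero unless $u<w$. In
that case Lemma~\ref{lem-hom}(2) and induction bound its homogenization by
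$\Pyr(\hpsi_{u,w})\leq N(u)\Phi_n$. Adding the two estimates completes the
induction.

For $u=e$ we have $N=1$, and setting $c=d=1$ gives
Conjecture~\ref{conj-BB}. \qed

\medskip

{\bf Proof of Theorem~\ref{thm-eq}.} By Theorem~\ref{thm-main}, equality in
the conjecture is equivalent to $\hpsi_{e,v}=\Phi_n$, where $n=l(v)$. The
case $n=1$ is trivial. For $n>1$ take any reduced word for $v$, with last
letter $s$, and let $w=vs$. By Lemma~\ref{lem-step},
\[ \Phi_n-\hpsi_{e,v}=\Pyr(\Phi_{n-1}-\hpsi_{e,w})+\Delta_{e,w}
+\sum_{\substack{e<z<w\\ zs<z,\ z\neq s}}h_{n-1}(\psi_{e,z}\,d\,\psi_{z,w}). \]
The three terms on the right are non-negative, and every summand of the
last one is nonzero.

Suppose that the word for $w$ repeats a letter $r$. Between two consecutive
occurrences of $r$ there is a letter $t$ that does not commute with $r$.
Then $rtr\leq w$ is a reflection of length $3$, so some path from $e$ to
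$w$ has fewer than $l(w)$ edges. Hence $\Delta_{e,w}\neq0$ and equality
fails.

Suppose instead that the letters of $w$ are distinct. Then
$\psi_{e,w}=\Phi_{n-1}$, as one sees by applying Theorem~\ref{thm-rec} one
letter at a time, and the first two terms vanish. So equality holds exactly
when no $z\leq w$ other than $s$ satisfies $zs<z$. The elements $z\leq w$
are given by the subwords of $w$. Such a subword satisfies $zs<z$ if and
only if it contains $s$ and all its letters after $s$ commute with $s$.
Thus equality holds if and only if either $s$ does not occur in $w$, or $s$
is the first letter of $w$ and commutes with none of the others. These are
the two cases listed in the theorem. \qed

\begin{thebibliography}{BFP}

\bibitem{BB} L. J. Billera and F. Brenti,
{\em Quasisymmetric functions and Kazhdan--Lusztig polynomials},
Israel J. Math. 184 (2011), 317--348.

\bibitem{BjB} A. Bj\"orner and F. Brenti,
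{\em Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer (2005).

\bibitem{BFP} F. Brenti, S. Fomin and A. Postnikov,
{\em Mixed Bruhat operators and Yang--Baxter equations for Weyl groups},
Internat. Math. Res. Notices (1999), no. 8, 419--441.

\bibitem{D1} M. Dyer,
{\em On the ``Bruhat graph'' of a Coxeter system},
Compositio Math. 78 (1991), 185--191.

\bibitem{D2} M. Dyer,
{\em Hecke algebras and shellings of Bruhat intervals},
Compositio Math. 89 (1993), 91--115.

\bibitem{ER} R. Ehrenborg and M. Readdy,
{\em Coproducts and the cd-index},
J. Algebraic Combin. 8 (1998), 273--299.

\bibitem{K1} K. Karu,
{\em The cd-index of fans and posets},
Compositio Math. 142 (2006), 701--718.

\bibitem{K2} K. Karu,
{\em On the complete cd-index of a Bruhat interval},
J. Algebraic Combin. 38 (2013), 527--541.

\bibitem{P} {\em The complete cd-index of Bruhat intervals},
preprint arXiv:2612.42299.

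\bibitem{R} N. Reading,
{\em The cd-index of Bruhat intervals},
Electron. J. Combin. 11 (2004), Research Paper 74.

\end{thebibliography}
\end{document}
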